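\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title[Linear Stability of Two-Phase Flows with Phase Transitions]
{A Short Proof of the Linear Stability Theorem for Incompressible
Two-Phase Flows with Phase Transitions: The Case of Equal Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pr\"uss, Simonett, and Zacher \cite{PSZ13} determined the kernel and the
unstable spectrum of the linearization at the equilibria of incompressible
two-phase flows with phase transitions and equal densities. We derive their
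theorem from one Green identity for the second variation of the entropy and
the classical inertia argument of Lyapunov theory. No Neumann-to-Dirichlet
operators and no asymptotic estimates are needed. The proof also shows that
the unstable eigenvalues are semi-simple.
\end{abstract}

\maketitle

{\small\noindent
{\bf Mathematics Subject Classification (2020):}\\
Primary: 35R35, 35B35, Secondary: 35Q30, 47D06, 76D45, 80A22.\\[1mm]
{\bf Key words:} Two-phase flows, phase transitions, entropy, inertia
theorem, Morse index, normal stability, normal hyperbolicity.}

\section{Introduction}

This paper is concerned with the equilibria of a sharp interface model for
two viscous, heat conducting phases which can be converted into each other.
The stability of these equilibria is governed by a spectral theorem of
Pr\"uss, Simonett, and Zacher \cite[Theorem 3.1]{PSZ13}, for which we give a
short proof.

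Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with boundary of class
$C^{3-}$. A closed hypersurface $\Gamma(t)\subset\Omega$ encloses the
disperse phase $\Omega_1(t)$ and separates it from the continuous phase
$\Omega_2(t)$. Both phases have density one. We write
\begin{itemize}
\item $u$, $\pi$, $\theta>0$ for velocity, pressure, and absolute temperature,
\item $D(u)=(\nabla u+[\nabla u]^{\sf T})/2$ and $T=2\mu D(u)-\pi I$ for rate
of strain and stress,
\item $\nu$ for the unit normal of $\Gamma(t)$ pointing out of $\Omega_1(t)$,
\item $V_\Gamma$ and $H_\Gamma=-{\rm div}_\Gamma\,\nu$ for normal velocity and
curvature,
\item $\jump{v}=v_2-v_1$ for the jump of $v$ at $\Gamma(t)$.
\end{itemize}
The material is described by a constant surface tension $\sigma>0$ and, in
each phase, by a free energy $\psi\in C^3(0,\infty)$ with $\psi''<0$, a
positive viscosity $\mu\in C^2(0,\infty)$, and a positive conductivity
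$d\in C^2(0,\infty)$. Entropy, internal energy, heat capacity, and latent heat
are
\[
\eta=-\psi',\qquad \epsilon=\psi-\theta\psi',\qquad
\kappa=\epsilon'>0,\qquad l=\theta\jump{\psi'}.
\]
The phase index is suppressed whenever possible. The equations of motion are
\begin{equation}\label{model}
\left\{\begin{aligned}
\partial_tu+u\cdot\nabla u-{\rm div}\,T=0,\quad {\rm div}\,u&=0
  &&\text{in }\Omega\setminus\Gamma(t),\\
\kappa(\theta)(\partial_t\theta+u\cdot\nabla\theta)
 -{\rm div}(d(\theta)\nabla\theta)-T:\nabla u&=0
  &&\text{in }\Omega\setminus\Gamma(t),\\
u=0,\quad\partial_\nu\theta&=0&&\text{on }\partial\Omega,\\
\jump{u}=0,\quad\jump{\theta}=0,\quad
\jump{T\nu}+\sigma H_\Gamma\nu&=0&&\text{on }\Gamma(t),\\
\jump{\psi(\theta)}+\sigma H_\Gamma&=0&&\text{on }\Gamma(t),\\
l(\theta)(V_\Gamma-u\cdot\nu)-\jump{d(\theta)\partial_\nu\theta}&=0
  &&\text{on }\Gamma(t).
\end{aligned}\right.
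\end{equation}
The model is due to Anderson et al.\ \cite{And07}. Pr\"uss, Shibata, Shimizu,
and Simonett \cite{PSSS12} proved that it is locally well-posed, and that of
the two functionals
\[
{\sf E}=\int_\Omega\Big(\frac12|u|^2+\epsilon(\theta)\Big)dx+\sigma|\Gamma|,
\qquad \Phi=\int_\Omega\eta(\theta)\,dx,
\]
the total energy ${\sf E}$ is conserved and the total entropy $\Phi$ is
nondecreasing.

At an equilibrium the interface consists of $m$ congruent spheres, and the
linearization has $m$ or $m-1$ unstable eigenvalues, according to the sign of
an explicit number $s$. In \cite{PSZ13} these eigenvalues are found as the
values $\lambda>0$ at which an operator $B_\lambda$ on the interface has a
kernel. This operator is composed of the Neumann-to-Dirichlet maps of a Stokes
problem and of a heat problem. Most of the proof goes into estimates for these
maps and into the behaviour of $B_\lambda$ as $\lambda\to0$ and
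$\lambda\to\infty$. The same scheme is used for the Stefan problem
\cite{PSZ10}, for variable surface tension \cite{PSSW}, and in the monograph
\cite{PrSi16}.

Our purpose is to show that this reduction can be dispensed with. Let $Q$ be
the second variation of ${\sf E}-\theta_*\Phi$ at an equilibrium with
temperature $\theta_*$, and let $Y$ be the hyperplane on which the linearized
energy vanishes. The form $Q$ decreases along the linearized flow. Letting
$t\to-\infty$ shows that it is negative on the unstable subspace, and letting
$t\to+\infty$ shows that it is nonnegative on a complement of that subspace in
$Y$. So the number of unstable eigenvalues is the number of negative squares
of $Q$ on $Y$, and this is read off from a form on $\C^m$. The upper and the
lower bound are obtained together, and the critical case $s=0$ needs no
separate count.

The counting principle is classical. For matrices it is the inertia theorem of
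Taussky \cite{Tau61} and Ostrowski and Schneider \cite{OsSc62}; semidefinite
dissipation is treated by Carlson and Schneider \cite{CaSc63} and Chen
\cite{Che73}. In mechanics it is known as the Kelvin--Tait--Chetaev theorem.
For infinite-dimensional versions we mention Sasane and Curtain \cite{SaCu01}
and Shkalikov \cite{Shk19}. Closest in spirit is the work of Cheng, Lin, and
Wang \cite{CLW23,CLW26}, who count the unstable modes of viscous stars by a
constrained Morse index, using results on damped second order equations. We
prove the few lines of inertia theory that we need. The constrained second
variation of the entropy appears in the introduction of \cite{PSZ10}, where it
yields necessary conditions for a maximum. The dissipation identity for
eigenfunctions and the splitting into mean values are used in \cite{PSZ13} to
exclude unstable eigenvalues. What we add is the observation that, applied to
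the semigroup on $Y$, these ingredients give the whole spectral picture.

The plan is as follows. Section 2 introduces the linearization and shows that
it generates an analytic semigroup. Here, as in \cite{PSZ13}, we quote maximal
regularity for the uncoupled Stokes and Stefan problems, but no information on
their stability. Section 3 contains the theorem and its proof.

\section{The Linearization at an Equilibrium}

\noindent
{\bf 1.}\, Let $\cE$ be the set of non-degenerate equilibria of \eqref{model},
see \cite[Section 3]{PSSS12}. Its elements are the triples
$e_*=(0,\theta_*,\Gamma_*)$, where $\theta_*>0$ is constant and
$\Gamma_*=\bigcup_{k=1}^m\Gamma_*^k$ is the boundary of a union $\Omega_1$ of
$m$ balls. These have pairwise disjoint closures, contained in $\Omega$, and
the common radius $R_*=R(\theta_*)$, where
\[
R(\theta)=\sigma(n-1)/\jump{\psi(\theta)}.
\]
The energy of an equilibrium with $m$ balls of radius $R(\theta)$ is
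\begin{equation}\label{phi}
\varphi(\theta)=\epsilon_1(\theta)|\Omega_1|+\epsilon_2(\theta)|\Omega_2|
+\sigma|\Gamma|,
\end{equation}
where the volumes and the area depend on $\theta$ through $R(\theta)$.

We fix $e_*\in\cE$, write $\mu_*,d_*,\kappa_*,l_*$ for the values of
$\mu,d,\kappa,l$ at $\theta_*$, and assume $l_*\ne0$. The first three are
constant in each phase. By $(\cdot|\cdot)_\Omega$ and
$(\cdot|\cdot)_{\Gamma_*}$ we denote the complex $L_2$ inner products, linear
in the first argument, and by $|\cdot|_\Omega$ the norm of $L_2(\Omega)$. Put
\begin{equation}\label{s}
a_*=\frac{\sigma(n-1)}{R_*^2},\qquad K_*=(\kappa_*|1)_\Omega,\qquad
s=a_*-\frac{l_*^2|\Gamma_*|}{\theta_*K_*}.
\end{equation}
The linearized curvature operator is $A_*=-\Delta_{\Gamma_*}-(n-1)/R_*^2$. We
use the following facts on spherical harmonics: on each sphere, $\sigma A_*$
acts as $-a_*$ on constants, its kernel is $\{y\cdot\nu:y\in\C^n\}$, and it is
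nonnegative on functions of mean zero.

\medskip
\noindent
{\bf 2.}\, In terms of the relative temperature
$\vartheta=(\theta-\theta_*)/\theta_*$ and the height $h$ of the interface
over $\Gamma_*$, the linearized problem is $\dot z+Lz=0$ for
$z=(u,\vartheta,h)$. We recall the operator $L$ from \cite[Section 3]{PSZ13}.
As in the well-posedness and stability results of that paper, let $p>n+2$; for
other exponents see Remark \ref{rem}(a). The base space is
\[
X_0=L_{p,\sigma}(\Omega)\times L_p(\Omega)\times W^{2-2/p}_p(\Gamma_*),
\]
where $L_{p,\sigma}(\Omega)$ is the range of the Helmholtz projection $\PP$ in
$L_p(\Omega)^n$. With $P_*=I-\nu\otimes\nu$, the domain of $L$ is the product
$D(L)=D_S\times D_H$ of
\begin{align*}
D_S=\big\{&u\in H^2_p(\Omega\setminus\Gamma_*)^n:\ {\rm div}\,u=0,\
u|_{\partial\Omega}=0,\ \jump{u}=0,\ P_*\jump{\mu_*D(u)\nu}=0\big\},\\
D_H=\big\{&(\vartheta,h)\in H^2_p(\Omega\setminus\Gamma_*)\times
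W^{4-1/p}_p(\Gamma_*):\ \partial_\nu\vartheta|_{\partial\Omega}=0,\
\jump{\vartheta}=0,\\
&\ l_*\vartheta=\sigma A_*h\text{ on }\Gamma_*,\quad
\jump{d_*\partial_\nu\vartheta}\in W^{2-2/p}_p(\Gamma_*)\big\},
\end{align*}
and
\begin{equation}\label{L}
Lz=\Big(\PP(-\mu_*\Delta u+\nabla\pi),\ -\frac{d_*}{\kappa_*}\Delta\vartheta,\
-u\cdot\nu-\frac{\theta_*}{l_*}\jump{d_*\partial_\nu\vartheta}\Big).
\end{equation}
Derivatives are taken in each phase, and $\pi\in H^1_p(\Omega\setminus\Gamma_*)$
is any function with
\[
\jump{\pi}=2\jump{\mu_*D(u)\nu\cdot\nu}-\sigma A_*h .
\]
Two such functions differ by an element of $H^1_p(\Omega)$, whose gradient is
annihilated by $\PP$. In \cite{PSZ13} the pressure is chosen so that $\PP$ can
be omitted. For $z\in D(L)$ the stress $T=2\mu_*D(u)-\pi I$ satisfies
\begin{equation}\label{stress}
\jump{T\nu}=\sigma(A_*h)\nu=l_*\vartheta\,\nu\quad\text{on }\Gamma_*.
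\end{equation}

\medskip
\noindent
{\bf 3.}\, Consider the two-phase Stokes operator and the Stefan operator,
\begin{align*}
L_Su&=\PP(-\mu_*\Delta u+\nabla\pi_0),\quad
\jump{\pi_0}=2\jump{\mu_*D(u)\nu\cdot\nu},&& u\in D_S,\\
L_H(\vartheta,h)&=\big(-(d_*/\kappa_*)\Delta\vartheta,\,
-(\theta_*/l_*)\jump{d_*\partial_\nu\vartheta}\big),&&(\vartheta,h)\in D_H.
\end{align*}
We quote the following known results. Maximal regularity refers to bounded
time intervals.
\begin{itemize}
\item[(A)] $-L_S$ generates an analytic $C_0$-semigroup with maximal
$L_p$-regularity in $L_{p,\sigma}(\Omega)$; see \cite[Section 5]{PSSS12} and
\cite[Chapter 8]{PrSi16}.
\item[(B)] The same is true of $-L_H$ in
$L_p(\Omega)\times W^{2-2/p}_p(\Gamma_*)$; see \cite[Theorem 4.3]{PSZ10}.
\item[(C)] In a UMD space, such as $X_0$, these two properties of $-L_0$ pass
to $-(L_0+B)$ if for each $\delta>0$ there is $C_\delta$ with
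$|Bz|\le\delta|L_0z|+C_\delta|z|$ on $D(L_0)$; see \cite{KuWe01}.
\end{itemize}

\begin{proposition}\label{gen}
$-L$ generates a compact analytic $C_0$-semigroup in $X_0$ with maximal
$L_p$-regularity, and $L$ has compact resolvent.
\end{proposition}

\begin{proof}
Let $\chi$ be the indicator function of $\Omega_1$. Since
$\jump{l_*\chi\vartheta}=-\sigma A_*h$, we may take
$\pi=\pi_0+l_*\chi\vartheta$ in \eqref{L}. Hence
\begin{equation}\label{split}
L={\rm diag}(L_S,L_H)+B,\qquad
Bz=\big(l_*\PP(\chi\nabla\vartheta),\,0,\,-u\cdot\nu\big).
\end{equation}
The trace theorem gives
$|Bz|_{X_0}\le C\big(|\vartheta|_{H^1_p(\Omega_1)}+|u|_{W^{2-1/p}_p(\Omega_1)}\big)$.
Both norms are of order less than two, so $B$ has relative bound zero by
interpolation, and (A)--(C) apply. As $D(L)$ embeds compactly into $X_0$, the
resolvent is compact, and so is the analytic semigroup.
\end{proof}

\section{Linear Stability of Equilibria}

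\noindent
{\bf 1.}\, We use the terminology of \cite{PSZ09}. Suppose that near $e_*$ the
set $\cE$ is a $C^1$-manifold with tangent space $N(L)$, and that $0$ is a
semi-simple eigenvalue and the only spectral point of $L$ on the imaginary
axis. Then $e_*$ is called {\em normally stable} if $-L$ has no spectrum in
the open right half-plane, and {\em normally hyperbolic} otherwise.

The next result contains \cite[Theorem 3.1]{PSZ13}. It adds the
semi-simplicity in (iii), and the case $s=0$ of (iv), which is stated in
\cite{PSZ13} as a remark.

\begin{theorem}\label{main}
Let $e_*=(0,\theta_*,\Gamma_*)\in\cE$, where $\Gamma_*$ has $m$ components,
let $l_*\neq0$, and define $s$ by \eqref{s}. Then $-L$ is the generator of a
compact analytic $C_0$-semigroup in $X_0$ with maximal $L_p$-regularity, and
each spectral point is an eigenvalue of finite algebraic multiplicity.
Furthermore:
\begin{itemize}
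\item[{\bf (i)}] If $m=1$ and $s\le0$, every nonzero eigenvalue of $-L$ lies
in the open left half-plane.
\item[{\bf (ii)}] $\varphi'(\theta_*)=K_*s/a_*$. In particular, $s\le0$ if and
only if $\varphi'(\theta_*)\le0$.
\item[{\bf (iii)}] Counted with multiplicity, $-L$ has exactly $m$ positive
eigenvalues if $s>0$, and exactly $m-1$ if $s\le0$. They are semi-simple, and
all other nonzero eigenvalues lie in the open left half-plane.
\item[{\bf (iv)}] $\dim N(L)=mn+1$. The eigenvalue $0$ is semi-simple if
$s\ne0$, and it has algebraic multiplicity $mn+2$ if $s=0$.
\item[{\bf (v)}] Near $e_*$, the set $\cE$ is a $C^1$-manifold of dimension
$mn+1$, whose tangent space at $e_*$ consists of the real elements of $N(L)$.
\end{itemize}
Hence $e_*$ is normally stable exactly when $m=1$ and $s<0$. It is normally
hyperbolic exactly when $s>0$, or $m\ge2$ and $s\ne0$.
\end{theorem}

\noindent
{\bf 2.\,The basic identity.}
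For $z=(u,\vartheta,h)$ and $z'=(u',\vartheta',h')$ we define the Hermitian
forms
\begin{align*}
Q(z,z')&=(u|u')_\Omega+\theta_*(\kappa_*\vartheta|\vartheta')_\Omega
+\sigma(\nabla_{\Gamma_*}h|\nabla_{\Gamma_*}h')_{\Gamma_*}
-a_*(h|h')_{\Gamma_*},\\
\cD(z,z')&=2(\mu_*D(u)|D(u'))_\Omega
+\theta_*(d_*\nabla\vartheta|\nabla\vartheta')_\Omega,
\end{align*}
on $X_0$ and $D(L)$, respectively, and abbreviate $Q(z)=Q(z,z)$,
$\cD(z)=\cD(z,z)$. The form $Q$ is continuous on $X_0$, because
$W^{2-2/p}_p(\Gamma_*)\hookrightarrow H^1_2(\Gamma_*)$. If $z'\in D(L)$, its
two surface terms add up to $\sigma(h|A_*h')_{\Gamma_*}$, so that
\begin{equation}\label{Qdom}
Q(z,z')=(u|u')_\Omega+\theta_*(\kappa_*\vartheta|\vartheta')_\Omega
+l_*(h|\vartheta')_{\Gamma_*},\qquad z\in X_0,\ z'\in D(L).
\end{equation}

\begin{proposition}\label{green}
For all $z,z'\in D(L)$,
\begin{equation}\label{id}
Q(Lz,z')=\cD(z,z')+l_*(\vartheta|u'\cdot\nu)_{\Gamma_*}
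-l_*(u\cdot\nu|\vartheta')_{\Gamma_*}.
\end{equation}
In particular, ${\rm Re}\,Q(Lz,z)=\cD(z)\ge0$. Moreover, $\cD(z)=0$ if and
only if $Lz=0$, and $N(L)$ consists of the vectors
\begin{equation}\label{kernel}
w=(0,\tau,h),\quad h=-\frac{l_*}{a_*}\tau+y_k\cdot\nu\ \text{ on }\Gamma_*^k,
\qquad \tau\in\C,\ y_1,\dots,y_m\in\C^n.
\end{equation}
\end{proposition}

\begin{proof}
We evaluate $Q(Lz,z')$ by \eqref{Qdom}. Integrating by parts in each phase and
using \eqref{stress}, we find for the three terms
\begin{align*}
(-{\rm div}\,T|u')_\Omega
&=2(\mu_*D(u)|D(u'))_\Omega+l_*(\vartheta|u'\cdot\nu)_{\Gamma_*},\\
\theta_*(-d_*\Delta\vartheta|\vartheta')_\Omega
&=\theta_*(d_*\nabla\vartheta|\nabla\vartheta')_\Omega
+\theta_*(\jump{d_*\partial_\nu\vartheta}|\vartheta')_{\Gamma_*},\\
l_*((Lz)_3|\vartheta')_{\Gamma_*}
&=-l_*(u\cdot\nu|\vartheta')_{\Gamma_*}
-\theta_*(\jump{d_*\partial_\nu\vartheta}|\vartheta')_{\Gamma_*}.
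\end{align*}
Their sum is \eqref{id}. For $z'=z$ the surface terms in \eqref{id} have a
purely imaginary sum. Hence ${\rm Re}\,Q(Lz,z)=\cD(z)$, and $Lz=0$ implies
$\cD(z)=0$. Conversely, if $\cD(z)=0$, then $u=0$ by Korn's inequality and
$\vartheta$ is a constant $\tau$, so $Lz=0$ by \eqref{split}. Solving
$\sigma A_*h=l_*\tau$ on each sphere gives \eqref{kernel}.
\end{proof}

\noindent
{\bf 3.\,Proof of Theorem \ref{main}.}
The assertions preceding (i) follow from Proposition \ref{gen}. If
$Lz=i\beta z$ with $\beta\in\R$, then $\cD(z)={\rm Re}\,(i\beta Q(z))=0$, and
so $Lz=0$. Thus $0$ is the only eigenvalue on the imaginary axis. Since the
semigroup is compact and analytic, there is an invariant spectral
decomposition
\[
X_0=X_u\oplus X_c\oplus X_s .
\]
Here $X_c$ is the generalized kernel of $L$, and $X_u$ is the sum of the
generalized eigenspaces of $-L$ for the eigenvalues with positive real part.
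Both are finite-dimensional subspaces of $D(L)$. We have $e^{-Lt}z\to0$ as
$t\to+\infty$ for $z\in X_s$, and as $t\to-\infty$ for $z\in X_u$.

\medskip
\noindent
{\bf (iv)}\, By \eqref{kernel}, $\dim N(L)=mn+1$. We introduce the linearized
energy and its kernel,
\[
E(z)=\theta_*(\kappa_*\vartheta|1)_\Omega+l_*(h|1)_{\Gamma_*},\qquad
Y=\{z\in X_0:\,E(z)=0\}.
\]
For $w\in N(L)$ as in \eqref{kernel}, formulas \eqref{Qdom} and \eqref{s} give
\begin{equation}\label{E}
Q(z,w)=\bar\tau E(z)\quad(z\in X_0),\qquad E(w)=\tau\,\theta_*K_*s/a_*.
\end{equation}
Taking $z'=w$ with $\tau=1$ in \eqref{id}, we obtain
$E(Lz)=-l_*(u\cdot\nu|1)_{\Gamma_*}=0$, since ${\rm div}\,u=0$. So $Y$
contains the range of $L$. It therefore contains $X_u$ and $X_s$, where $L$ is
invertible.

Suppose $z\in Y\cap N(L^2)$. Then $Lz\in N(L)$, hence $Q(z,Lz)=0$ by
\eqref{E}. This gives $\cD(z)=0$, that is, $Lz=0$. The operator $L$ is
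nilpotent on the invariant subspace $Y\cap X_c$, so it vanishes there. We
conclude that
\begin{equation}\label{Y}
Y=X_u\oplus N_0\oplus X_s,\qquad N_0:=Y\cap X_c=Y\cap N(L).
\end{equation}
As $Y$ is a hyperplane, $\dim X_c=\dim N_0+1$. By \eqref{E}, $\dim N_0$ equals
$mn$ if $s\ne0$ and $mn+1$ if $s=0$. This proves (iv).

\medskip
\noindent
{\bf (i), (iii)}\, Let ${\rm ind}$ denote the maximal dimension of a subspace
of $Y$ on which $Q$ is negative definite.

\smallskip
\noindent
(a)\, {\em We have $\dim X_u={\rm ind}$.} For $z\in X_0$ put $z(t)=e^{-Lt}z$.
The function $Q(z(t))$ is continuous for $t\ge0$, and by analyticity and
Proposition \ref{green},
\begin{equation}\label{lyap}
\frac{d}{dt}Q(z(t))=-2\cD(z(t))\le0,\qquad t>0.
\end{equation}
If $0\ne z\in X_u$, then \eqref{lyap} holds for all $t\in\R$, with strict
inequality because $z(t)\notin N(L)$. Letting $t\to-\infty$ yields $Q(z)<0$.
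If $z\in N_0\oplus X_s$, then $z(t)$ tends to some $w\in N_0$ as
$t\to+\infty$, and $Q(z)\ge Q(w)=0$ by \eqref{E}.

The first observation shows $\dim X_u\le{\rm ind}$. By the second, a subspace
of $Y$ on which $Q$ is negative definite meets $N_0\oplus X_s$ only in $0$. In
view of \eqref{Y}, its dimension is at most $\dim X_u$.

\smallskip
\noindent
(b)\, {\em We have ${\rm ind}=m$ if $s>0$, and ${\rm ind}=m-1$ if $s\le0$.}
Given $z\in X_0$, let $c_k$ be the mean of $h$ over $\Gamma_*^k$, and put
$h_0=h-c_k$ on $\Gamma_*^k$. Further, let
\[
\mean{c}=\frac1m\sum_{k=1}^mc_k,\qquad
\mean{\vartheta}=\frac{(\kappa_*\vartheta|1)_\Omega}{K_*},\qquad
\vartheta_0=\vartheta-\mean{\vartheta}.
\]
The spheres have equal area, so
\[
Q(z)=Q(u,\vartheta_0,h_0)+\theta_*K_*|\mean{\vartheta}|^2
-\frac{a_*|\Gamma_*|}{m}\sum_{k=1}^m|c_k|^2 .
\]
The condition $z\in Y$ reads
$\theta_*K_*\mean{\vartheta}=-l_*|\Gamma_*|\mean{c}$, and it turns the middle
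term into $|\Gamma_*|(a_*-s)|\mean{c}|^2$. Hence on $Y$
\[
Q(z)=Q(u,\vartheta_0,h_0)-|\Gamma_*|\,q(c),\qquad
q(c)=\frac{a_*}{m}\sum_{k=1}^m|c_k-\mean{c}|^2+s\,|\mean{c}|^2 .
\]
Here $Q(u,\vartheta_0,h_0)\ge0$, as $h_0$ has mean zero on each sphere. So if
$Q$ is negative definite on $W\subset Y$, then $z\mapsto c$ maps $W$
injectively onto a subspace of $\C^m$ on which $q$ is positive definite.
Conversely, the elements of $Y$ with $(u,\vartheta_0,h_0)=0$ are parameterized
linearly by $c\in\C^m$, and for them $Q=-|\Gamma_*|q$. Thus ${\rm ind}$ is the
number of positive squares of $q$, which is $m$ for $s>0$ and $m-1$ for
$s\le0$.

\smallskip
\noindent
(c)\, {\em $L$ is diagonalizable on $X_u$, with real eigenvalues.} The reversal
of velocities $Jz=(-u,\vartheta,h)$ preserves $D(L)$. Consider the Hermitian
form
\[
\tilde Q(z,z')=Q(z,Jz')=Q(z,z')-2(u|u')_\Omega .
\]
Since $\tilde Q(z,z)\le Q(z)$, part (a) shows that $-\tilde Q$ is an inner
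product on $X_u$. By \eqref{id},
\[
\tilde Q(Lz,z')=\cD(z,Jz')-l_*(\vartheta|u'\cdot\nu)_{\Gamma_*}
-l_*(u\cdot\nu|\vartheta')_{\Gamma_*},
\]
and the right-hand side is Hermitian in $(z,z')$. So $L|_{X_u}$ is selfadjoint
for this inner product, and (c) follows.

\smallskip
Together, (a)--(c) prove (iii). Assertion (i) is the case $X_u=\{0\}$.

\medskip
\noindent
{\bf (ii)}\, We repeat the short computation of \cite[Section 3]{PSSS12}. From
the definitions,
\begin{equation}\label{Rprime}
\theta_*R'(\theta_*)=-l_*/a_*,\qquad
\jump{\epsilon(\theta_*)}=\sigma(n-1)/R_*-l_*.
\end{equation}
The derivatives of $|\Omega_1|$ and $|\Gamma|$ with respect to the radius $R$
are $|\Gamma|$ and $(n-1)|\Gamma|/R$. Hence \eqref{phi} yields
\[
\varphi'(\theta_*)=K_*+\Big(\frac{\sigma(n-1)}{R_*}
-\jump{\epsilon(\theta_*)}\Big)|\Gamma_*|R'(\theta_*)
=K_*-\frac{l_*^2|\Gamma_*|}{\theta_*a_*}=\frac{K_*s}{a_*}.
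\]

\medskip
\noindent
{\bf (v)}\, As in \cite{PSZ13}, we parameterize the equilibria explicitly. An
equilibrium close to $e_*$ has temperature $\theta=\theta_*(1+\tau)$, and its
interface consists of $m$ spheres of radius $R(\theta)$, whose centers are
those of $\Gamma_*^k$ shifted by vectors $y_k$. The parameters
$(\tau,y)\in\R\times(\R^n)^m$ depend continuously on the equilibrium, and all
small values occur. In the variables $(u,\vartheta,h)$ this equilibrium is
$\Psi(\tau,y)=(0,\tau,h)$, where
\[
h=y_k\cdot\nu+\sqrt{R(\theta)^2-|y_k|^2+(y_k\cdot\nu)^2}-R_*
\quad\text{on }\Gamma_*^k .
\]
Near $0$, the map $\Psi$ is of class $C^1$ with values in
$H^2_p(\Omega)^{n+1}\times W^{4-1/p}_p(\Gamma_*)$. By \eqref{Rprime},
$\Psi'(0)(\tau,y)$ is the vector $w$ in \eqref{kernel}. So $\Psi'(0)$ is
injective, and its range consists of the real elements of $N(L)$. This proves
(v).

\medskip
Finally, by (iii)--(v), $e_*$ is normally stable or normally hyperbolic
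precisely when $s\ne0$, and the first alternative holds precisely when, in
addition, ${\rm ind}=0$. This is the last assertion of the theorem. \qed

\begin{remarks}\label{rem}
(a) The condition $p>n+2$ is needed only for quoting (A) and (B). Given these,
the proof works for any $p\ge2$. Moreover, the spectral assertions hold for the
realization $L_r$ of $L$ with any exponent $r\in(1,p)$ for which the resolvent
set is nonempty. Indeed, $L_r$ then has compact resolvent and extends $L_p$, so
the Riesz projections of the two operators agree on the base space of $L_p$.
This space is dense in that of $L_r$, and the projections have finite rank.
Hence their ranges coincide.

\medskip\noindent
(b) Step (a) of the proof says that the number of unstable eigenvalues is the
Morse index of the negative entropy at fixed energy. This explains why it does
not depend on $\mu_*$ and $d_*$. It also explains why it is the same as for the
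Stefan problem without kinetic undercooling in \cite{PSZ10}: the velocity adds
only a positive square to $Q$, and the proof remains valid when $u$ is deleted.

\medskip\noindent
(c) Theorem \ref{main} is the spectral input for the results on nonlinear
stability, instability, and convergence in \cite[Sections 4 and 5]{PSZ13}. The
operators $B_\lambda$ play no role there, so they are not needed for those
results either. We have not changed the passage from the linear to the
nonlinear problem, which rests on the generalized principle of linearized
stability \cite{PSZ09,PSZ10}.
\end{remarks}

\end{document}
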